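\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\title{A short proof of the quadratic bound for Hamiltonian cycles in planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Wang, and Yu proved that the number of Hamiltonian cycles in an $n$-vertex $4$-connected planar triangulation is $\Omega(n^2)$, the order of magnitude predicted by Hakimi, Schmeichel, and Thomassen in 1979. We give a short proof of this theorem, which also raises the constant from about $1.6\times 10^{-17}$ to $1/648$. Besides elementary facts on plane graphs, it uses only Sanders' theorem on Hamiltonian cycles through two edges and Mader's theorem on minimally $k$-connected graphs.
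\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A cycle passing through all vertices of a graph is a \textit{Hamiltonian cycle}. A \textit{planar triangulation} is a plane graph whose faces are all bounded by triangles. A graph with at least $k+1$ vertices is \textit{$k$-connected} if it cannot be disconnected by deleting at most $k-1$ vertices.

The existence of a Hamiltonian cycle was established by Whitney \cite{Whitney1931} for $4$-connected planar triangulations and by Tutte \cite{Tutte1956} for all $4$-connected planar graphs. Building on work of Thomassen \cite{Thomassen1983}, Sanders \cite{Sanders1997} showed that two edges of the cycle may be prescribed.

In 1979, Hakimi, Schmeichel, and Thomassen \cite{HST1979} asked how few Hamiltonian cycles an $n$-vertex $4$-connected planar triangulation can have. They obtained the lower bound $n/\log_2 n$ and proposed that the extremal graph is the \textit{double wheel}, the join of a cycle and two nonadjacent vertices.

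\begin{conj}[Hakimi, Schmeichel, and Thomassen \cite{HST1979}]\label{conj:HST}
Among $4$-connected planar triangulations on $n$ vertices, the minimum number of Hamiltonian cycles is $2(n-2)(n-4)$, and only the double wheel attains it.
\end{conj}

A linear lower bound is due to Brinkmann, Souffriau, and Van Cleemput \cite{BSC2018}. Alahmadi, Aldred, and Thomassen \cite{AAT2020} found exponentially many Hamiltonian cycles in the $5$-connected case. Their method was adapted to triangulations with few separating $4$-cycles by Lo \cite{Lo2020}, Liu and Yu \cite{LY2021}, and Lo and Qian \cite{LQ2021}. Liu, Wang, and Yu \cite{LWY2022} then proved the lower bound $cn^2$ for all $4$-connected planar triangulations, with $c=(12\times 90\times 541\times 301)^{-2}/2$. We reprove their theorem with a larger constant.

\begin{theo}\label{main}
Every $4$-connected planar triangulation on $n$ vertices has at least $n^2/648$ Hamiltonian cycles.
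\end{theo}

The only earlier proof of a quadratic bound that we know of is the one in \cite{LWY2022}. It takes a large independent set from the Four Color Theorem and thins it, using lemmas from \cite{AAT2020,Lo2020}, until certain nearby edges can be deleted without losing $4$-connectivity. It also needs estimates for Hamiltonian paths inside separating $4$-cycles, a case analysis with Tutte cycles, and an auxiliary linear bound proved by a separate induction. None of these steps is needed here. (The paper \cite{LWY2022} also contains a superpolynomial bound for triangulations whose degree $4$ vertices are far apart. We do not consider that separate result.)

Our approach is to delete a \emph{maximal} set $F$ of edges subject to preserving $4$-connectivity. If $F$ is large, then each pair of edges of $F$ yields its own Hamiltonian cycle by Sanders' theorem. If $F$ is small, then a theorem of Mader \cite{Mader1972} forces most vertices to have degree $4$. In that case there are many disjoint $3$-vertex paths consisting of such vertices, and each pair of these paths yields its own Hamiltonian cycle.

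Several ingredients come from earlier work. Counting Hamiltonian cycles through $4$-connected spanning subgraphs is the idea of \cite{AAT2020}, and cycles are told apart by prescribing some edges and deleting others in \cite{LWY2022}. It is noted in \cite{LQ2021} that Sanders' theorem gives $\binom{\Delta}{2}$ Hamiltonian cycles, where $\Delta$ is the maximum degree. Contracting an edge between two vertices of degree $4$, and lifting Hamiltonian cycles back, is a step in both \cite{LY2021} and \cite{LWY2022}. What we add is the use of Mader's theorem and the count in Lemma~\ref{lem:paths}.

Section 2 states the theorems of Sanders and Mader and treats adjacent vertices of degree $4$. Section 3 gives the two counts and the proof of Theorem~\ref{main}.

\medskip

Our notation is as follows. We write $[t]=\{1,\ldots,t\}$. For a graph $G$ and $U\subseteq V(G)$, the subgraphs induced by $U$ and by $V(G)\setminus U$ are $G[U]$ and $G-U$. For $F\subseteq E(G)$, the spanning subgraph with edge set $E(G)\setminus F$ is $G-F$. The neighborhood and degree of a vertex $v$ are $N_G(v)$ and $d_G(v)$. The graph $G/uv$ arises from $G$ by contracting the edge $uv$ and merging parallel edges. Paths and cycles are written as sequences of vertices.

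\section{Preliminaries}

We use three standard facts. A planar triangulation on $n$ vertices has $3n-6$ edges. A planar triangulation on at least five vertices is $4$-connected if and only if each of its triangles bounds a face. Finally, in a planar graph on $n\ge 3$ vertices, at most $2n-4$ edges join a given vertex set to its complement, since these edges form a bipartite planar graph.

The next two results are the only others that we quote.

\begin{lem}[Sanders \cite{Sanders1997}]\label{lem:sanders}
In a $4$-connected planar graph, every set of at most two edges is contained in a Hamiltonian cycle.
\end{lem}

A $k$-connected graph is \textit{minimally $k$-connected} if the deletion of any one edge leaves a graph that is not $k$-connected.

\begin{lem}[Mader \cite{Mader1972}]\label{lem:mader}
In a minimally $k$-connected graph, the vertices of degree greater than $k$ induce a forest.
\end{lem}

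We now describe the contraction used in \cite{LY2021,LWY2022}, and include a proof of its properties. See Figure~\ref{fig:contract}.

\begin{lem}\label{lem:contract}
Let $G$ be a $4$-connected planar triangulation on at least seven vertices, and let $uv\in E(G)$ with $d_G(u)=d_G(v)=4$. Write $N_G(u)=\{a,x,v,y\}$ and $N_G(v)=\{u,x,b,y\}$, where $uvxu$ and $uvyu$ bound the two faces incident with $uv$. Then
\begin{itemize}
\item[\textup{(i)}] $G/uv$ is a $4$-connected planar triangulation, in which the new vertex $w$ has the four distinct neighbors $a,x,b,y$;
\item[\textup{(ii)}] $d_G(x)\ge 5$ and $d_G(y)\ge 5$.
\end{itemize}
\end{lem}

\begin{proof}
Every triangle of $G$ bounds a face. Hence $a\ne b$ and $xy\notin E(G)$, as otherwise $uvau$ or $uxyu$ would be a nonfacial triangle. The six faces incident with $u$ or $v$ thus form a disc bounded by the $4$-cycle $axbya$. Also $ab\notin E(G)$. Indeed, otherwise $axba$ and $ayba$ would bound two faces filling the complement of this disc, and $G$ would have only six vertices.

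So $G/uv$ is a planar triangulation on at least six vertices, and its only triangles through $w$ are the four facial ones. Each of its other triangles bounds a face of $G$ outside the disc, and this is still a face of $G/uv$. This proves (i). The contraction lowers the degrees of $x$ and $y$ by one, and $G/uv$ has minimum degree at least $4$ by (i). This proves (ii).
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[vx/.style={circle,fill=black,inner sep=1.5pt}]
\node[vx,label=left:$a$] (a) at (-1.8,0) {};
\node[vx,label=right:$b$] (b) at (1.8,0) {};
\node[vx,label=above:$x$] (x) at (0,1.2) {};
\node[vx,label=below:$y$] (y) at (0,-1.2) {};
\node[vx,label=above left:$u$] (u) at (-0.5,0) {};
\node[vx,label=above right:$v$] (v) at (0.5,0) {};
\draw (a)--(x)--(b)--(y)--(a)--(u)--(v)--(b);
\draw (x)--(u)--(y)--(v)--(x);
\draw[->] (2.7,0)--(3.5,0);
\begin{scope}[xshift=6.2cm]
\node[vx,label=left:$a$] (a2) at (-1.8,0) {};
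\node[vx,label=right:$b$] (b2) at (1.8,0) {};
\node[vx,label=above:$x$] (x2) at (0,1.2) {};
\node[vx,label=below:$y$] (y2) at (0,-1.2) {};
\node[vx,label=above right:$w$] (w) at (0,0) {};
\draw (a2)--(x2)--(b2)--(y2)--(a2)--(w)--(b2);
\draw (x2)--(w)--(y2);
\end{scope}
\end{tikzpicture}
\caption{Contracting an edge whose ends have degree $4$.}
\label{fig:contract}
\end{figure}

Repeating this contraction lets us prescribe many more edges than Lemma~\ref{lem:sanders} does.

\begin{lem}\label{lem:extend}
Let $G$ be a $4$-connected planar triangulation, let $U$ be a set of vertices of degree $4$ in $G$ with $|V(G)\setminus U|\ge 5$, and let $R$ be a set of at most two edges of $G-U$. Then some Hamiltonian cycle of $G$ contains $R\cup E(G[U])$.
\end{lem}

\begin{proof}
We use induction on $|U|$. If $G[U]$ has no edges, apply Lemma~\ref{lem:sanders}. Otherwise let $uv\in E(G[U])$. Then $|V(G)|\ge 7$, so Lemma~\ref{lem:contract} applies, and we adopt its notation. Put $G'=G/uv$ and $U'=(U\setminus\{u,v\})\cup\{w\}$. By Lemma~\ref{lem:contract}(ii) we have $x,y\notin U$, so all vertices of $U'$ have degree $4$ in $G'$. Since $G'-U'=G-U$, induction gives a Hamiltonian cycle $H'$ of $G'$ containing $R\cup E(G'[U'])$.

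The neighbors of $w$ on $H'$ are two of the vertices $a,x,b,y$. Name them $p$ and $q$ so that $p\ne b$ and $q\ne a$. Then $pu,vq\in E(G)$, and replacing $pwq$ by $puvq$ turns $H'$ into a Hamiltonian cycle $H$ of $G$. This cycle contains $R$, the edge $uv$, and all edges of $G[U\setminus\{u,v\}]$. The only other possible edges of $G[U]$ are $au$ and $vb$. If $a\in U$, then $aw\in E(H')$, so $p=a$ and $au\in E(H)$. In the same way, $vb\in E(H)$ if $b\in U$.
\end{proof}

\section{Quadratic bound}

We give two ways of producing Hamiltonian cycles. In both, the cycles are indexed by the subsets of size one or two of some set. A set of size $m$ has $\binom{m+1}{2}$ such subsets.

\begin{lem}\label{lem:edges}
Let $G$ be a planar graph, and let $F$ be a set of $k$ edges such that $G-F$ is $4$-connected. Then $G$ has at least $\binom{k+1}{2}$ Hamiltonian cycles.
\end{lem}

\begin{proof}
Let $R\subseteq F$ with $1\le |R|\le 2$. The graph $G-(F\setminus R)$ is $4$-connected, so by Lemma~\ref{lem:sanders} it has a Hamiltonian cycle $H_R$ containing $R$. As $E(H_R)\cap F=R$, the cycles $H_R$ are distinct.
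\end{proof}

Call a path in $G$ a \textit{chain} if it has exactly three vertices and each of them has degree $4$ in $G$.

\begin{lem}\label{lem:paths}
Let $G$ be a $4$-connected planar triangulation on at least seven vertices, and let $P_1,\ldots,P_t$ be vertex-disjoint chains in $G$. Then $G$ has at least $\binom{t+1}{2}$ Hamiltonian cycles.
\end{lem}

\begin{proof}
For $i\in[t]$, let $v_i$ be the middle vertex of $P_i$. By Lemma~\ref{lem:contract}(ii), applied to an edge of $P_i$, the vertex $v_i$ has two neighbors $x_i,y_i$ of degree at least $5$. These neighbors lie on no chain.

Let $J\subseteq[t]$ with $1\le |J|\le 2$, and put
\[
U=\bigcup_{i\in[t]\setminus J}V(P_i),\qquad R=\{v_jx_j: j\in J\}.
\]
For each $j\in J$, the five vertices of $V(P_j)\cup\{x_j,y_j\}$ lie outside $U$. So Lemma~\ref{lem:extend} gives a Hamiltonian cycle $H_J$ that contains $R$ and every $P_i$ with $i\notin J$. For $j\in J$, the cycle $H_J$ uses $v_jx_j$, and so it cannot also use both edges of $P_j$. Thus $J=\{i\in[t]: P_i\not\subseteq H_J\}$, and the cycles $H_J$ are distinct.
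\end{proof}

It remains to show that one of these two lemmas applies with a parameter linear in $n$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a $4$-connected planar triangulation on $n$ vertices. Since $G$ has a Hamiltonian cycle by Lemma~\ref{lem:sanders}, we may assume $n\ge 7$. Choose a maximal set $F\subseteq E(G)$ such that $G-F$ is $4$-connected, and let $k=|F|$. Choose also a maximal family $P_1,\ldots,P_t$ of vertex-disjoint chains in $G$.

Let $B$ be the set of vertices of degree at least $5$ in $G-F$. All other vertices have degree exactly $4$ in $G-F$. We claim that
\begin{equation}\label{eq:B}
|B|\le k+3.
\end{equation}
This is clear if $B=\emptyset$, so suppose $B\neq\emptyset$. By the choice of $F$, the graph $G-F$ is minimally $4$-connected. By Lemma~\ref{lem:mader}, at most $|B|-1$ of its edges have both ends in $B$. By planarity, at most $2n-4$ have exactly one end in $B$. Summing the degrees in $G-F$, we get
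\[
2(3n-6-k)\le 4(n-|B|)+2(|B|-1)+(2n-4),
\]
which is \eqref{eq:B}.

Let $X$ consist of the vertices in $B$, the ends of the edges in $F$, and the vertices of $P_1,\ldots,P_t$. By \eqref{eq:B},
\[
|X|\le (k+3)+2k+3t=3(k+t+1).
\]
Every vertex outside $X$ has degree $4$ in $G$. Such a vertex has at most one neighbor outside $X$, for otherwise it would be the middle vertex of a chain disjoint from $P_1,\ldots,P_t$. It therefore has at least three neighbors in $X$, and planarity gives $3(n-|X|)\le 2n-4$. Hence
\begin{equation}\label{eq:n}
n\le 3|X|-4\le 9(k+t)+5.
\end{equation}

Let $m=\max\{k,t\}$. By \eqref{eq:n} we have $n\le 18m+5$, and in particular $m\ge 1$. By Lemmas~\ref{lem:edges} and~\ref{lem:paths}, the number of Hamiltonian cycles in $G$ is at least
\[
\binom{m+1}{2}=\frac{324m^2+324m}{648}\ge\frac{(18m+5)^2}{648}\ge\frac{n^2}{648}.\qedhere
\]
\end{proof}

\end{document}
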